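\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Prolongation algebras and the classification of integrable Landau--Lifshitz type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integrable equations $S_t=[S,S_{xx}]+P(S)S_x+f(S)$ on every irreducible Hermitian symmetric orbit of a simple Lie algebra $\g$, with $P$ and $f$ arbitrary analytic functions. Such an equation has a zero-curvature representation with a spectral parameter if and only if its Wahlquist--Estabrook algebra is infinite-dimensional, and if and only if it comes from a subalgebra $W\subset\g((z))$ complementary to $\g[[z]]$. The Wahlquist--Estabrook algebra is then $W\rtimes\CC^2$, and it agrees with an automorphic Lie algebra up to finite codimension. The Hamiltonian equations in this class are exactly those given by the elliptic, trigonometric and rational solutions of the classical Yang--Baxter equation. Finally, we answer two questions of Lombardo and Oelen on the $n$-component Landau--Lifshitz system.
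\end{abstract}

\section{Introduction}
The Wahlquist--Estabrook (WE) algebra of an evolution equation is a Lie algebra whose representations give zero-curvature representations (ZCRs) of the equation \cite{WE}. The method provides it only through generators and relations. Experience suggests that it is infinite-dimensional precisely when the equation is integrable, and that it then consists essentially of matrix-valued functions on an algebraic curve.

This has been confirmed one equation at a time. Roelofs and Martini \cite{RM} computed the WE algebra of the Landau--Lifshitz equation, and Igonin, van de Leur, Manno and Trushkov \cite{ILMT} that of its $n$-component generalisation \cite{GS00}. Igonin and Manno \cite{IM} extended both computations to ZCRs of higher order. Lombardo and Oelen \cite{LO} recognised the first of these algebras, up to a two-dimensional centre, as an automorphic Lie algebra in the sense of \cite{LM}, isomorphic to $\mf{sl}(2,\CC)\otimes\CC[\wp,\wp']$. They asked whether similar statements hold for $n$ components. They also suggested that realising general WE algebras as automorphic Lie algebras could help to classify integrable equations.

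In the present paper we carry out this programme for Landau--Lifshitz type equations of any rank. Let $\g$ be a complex simple Lie algebra, and let $M\subset\g$ be the adjoint orbit of an element $S$ for which $\ad S$ is diagonalisable with eigenvalues $0,\pm1$. These orbits are the complexified irreducible Hermitian symmetric spaces: Grassmannians, quadrics, Lagrangian and orthogonal Grassmannians, and two exceptional spaces. We consider
\begin{equation}\label{eq:LL}
S_t=[S,S_{xx}]+P(S)S_x+f(S),\qquad S(x,t)\in M,
\end{equation}
where $P$ is an endomorphism of the tangent bundle and $f$ is a vector field. Both are holomorphic near some point of $M$ and are otherwise arbitrary. Real analytic equations are included by complexification. The classical Landau--Lifshitz equation has $\g=\mf{sl}(2,\CC)$, $P=0$ and $f$ quadratic.

Many integrable equations of this form are known. After Sklyanin's elliptic Lax pair \cite{Skl}, examples were constructed from decompositions of loop algebras by Golubchik and Sokolov \cite{GS99,Sok} and by Skrypnyk \cite{Skr}, and from $R$-matrices by Atalikov and Zotov \cite{AZ}. On the sphere, Mikhailov and Shabat \cite{MS} classified integrable deformations of the Heisenberg model by the symmetry approach. To our knowledge, no result in higher rank has shown that any of these constructions is exhaustive.

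Our main result, Theorem \ref{thm:main} in Section \ref{sec:normal}, states that the following conditions on \eqref{eq:LL} are equivalent:
\begin{enumerate}
\item[i)] the WE algebra $\mf P$ is infinite-dimensional;
\item[ii)] there are infinitely many inequivalent irreducible ZCRs, of any order and with values in any simple Lie algebras;
\item[iii)] the equation is given by explicit formulae from a decomposition $\g((z))=\g[[z]]\oplus W$ into subalgebras, two commuting elements of $\g[[z]]$ normalising $W$, and a constant.
\end{enumerate}
In that case $\mf P\cong W\rtimes\CC^2$. Thus the spectral parameter, the Lie algebra of the Lax pair and the polynomial form of $P$ and $f$ are all forced by integrability.

In Section \ref{sec:ham} we show that the Hamiltonian integrable equations are, up to a moving frame, exactly those with Hamiltonian
\begin{equation}\label{eq:Hr}
H_r=\int\Big(-\tfrac12\big(S_x+[S,AS],\,S_x+[S,AS]\big)+(BS,S)\Big)\,dx,
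\end{equation}
where $r(z)=z^{-1}\mathrm{Id}+A+Bz+\cdots$ is a solution of the classical Yang--Baxter equation from the Belavin--Drinfeld classification \cite{BD82}. We also show that for $\dim M>2$ no nonlinear anisotropy potential is integrable on its own. A related statement for quantum spin chains, deriving an $R$-matrix from the Reshetikhin condition, was recently proved by different means in \cite{SSI}.

In Section \ref{sec:alia} we return to automorphic Lie algebras. Every infinite-dimensional WE algebra of an equation \eqref{eq:LL} shares a subalgebra of finite codimension with one of them, and those satisfying a rigidity condition all occur. We also show that, for $n>3$, the algebra of the $n$-component system is an automorphic Lie algebra but not a current algebra.

The proof of the main result has three parts. First, $\mf P$ is essentially a filtered deformation of a quotient of $\lambda\g[\lambda]$. Second, a vanishing theorem embeds every filtered deformation of $\lambda\g[\lambda]$ in the derivation algebra of $\g((\lambda^{-1}))$. This gives a Lax pair which may be non-isospectral. Third, the equation itself forces isospectrality. The vanishing theorem is close to results of Feigin and Fialowski \cite{FF} and Teleman \cite{Tel}; we prove the case we need directly. The passage from $W$ to an algebraic curve is due to Ostapenko \cite{Ost} and Abedin \cite{Abe}. For ZCRs of higher order we use the characteristic element of Marvan \cite{Mar} and Sakovich \cite{Sak}.

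\section{Basic notions and constructions}\label{sec:basics}
In this section we fix notation, recall how a decomposition of the loop algebra produces an equation, and derive a presentation of the WE algebra of \eqref{eq:LL}.

\subsection{Preliminary results on orbits and current algebras}
Let $G$ be the adjoint group of $\g$ and $(\cdot,\cdot)$ the Killing form. For $S\in M$, let $\m^\pm$ and $\mf z$ be the eigenspaces of $J=\ad S$ with eigenvalues $\pm1$ and $0$. The subspaces $\m^\pm$ are abelian, $[\m^+,\m^-]=\mf z$, the centre of $\mf z$ is $\CC S$, and $(S,S)\neq0$. The tangent space of $M$ at $S$ is $\m=\m^+\oplus\m^-$, and $\Pi=J^2$ is the orthogonal projection onto it. For $v,w\in\m$ we have
\begin{equation}\label{eq:J}
[v,Jw]=[w,Jv],\qquad [Jv,Jw]=-[v,w].
\end{equation}
The Killing form restricts to a holomorphic metric on $M$ for which $J$ is parallel, and $[S,S_{xx}]$ is $J$ applied to the covariant derivative of $S_x$. Every nonempty open subset of $M$ is Zariski dense in $M$ and spans $\g$ affinely. We work throughout with germs at a base point.

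\begin{Lemma}\label{lem:killing}
A holomorphic function $\varphi$ on $M$ satisfies $\operatorname{Hess}\varphi(v,Jv)=0$ for all tangent vectors $v$ if and only if it is the restriction of an affine function on $\g$.
\end{Lemma}
\begin{proof}
The condition says that $J\operatorname{grad}\varphi$ is a Killing field. Since $J\operatorname{grad}(y,S)=[S,y]$, it suffices to recall Cartan's argument that all local Killing fields have this form. After subtracting such a field, we may assume that the Killing field vanishes at the base point. It is then determined by its derivative there. The derivative preserves the curvature, so it extends to a derivation of $\g=\m\oplus[\m,\m]$ respecting this decomposition. Such a derivation is $\ad y$ with $y\in\mf z$.
\end{proof}

Put $z=\lambda^{-1}$ and
$$L=\g((z)),\qquad L_0=\g[[z]],\qquad \n=\lambda\g[\lambda].$$
Degrees always refer to $\lambda$, and $y_k$ denotes the coefficient of $\lambda^k$ in a series $y$. Let $\theta$ be the highest root of $\g$. We use the following case of the Garland--Lepowsky theorem \cite{GL}.
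\begin{quote}
The algebra $\n$ is generated by $\lambda\g$. If $\g\neq\mf{sl}(2,\CC)$, its defining relations are the $G$-translates of $[\lambda e_\theta,\lambda e_{\theta-\alpha}]=0$, where $\alpha$ is a simple root with $(\alpha,\theta)>0$, and the highest weights of $H_2(\n)$ are the weights $2\theta-\alpha$. If $\g=\mf{sl}(2,\CC)$, the defining relations are the $G$-translates of $[\lambda e,[\lambda h,\lambda e]]=0$, and $H_2(\n)$ is irreducible of highest weight $2\theta$.
\end{quote}
Since $\g$ is simple, every nonzero graded ideal of $\n$ contains $\lambda^k\g$ for all large $k$.

\subsection{Factoring subalgebras and their equations}
A subalgebra $W\subset L$ is called \emph{factoring} if $L=L_0\oplus W$ as vector spaces. For $y\in\n$, let $\hat y$ be the element of $W$ with polar part $y$. Define $A,B,C\in\operatorname{End}\g$ by
$$\widehat{\lambda y}=\lambda y+Ay+zBy+O(z^2),\qquad \widehat{\lambda^2y}=\lambda^2y+Cy+O(z)\qquad(y\in\g).$$

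\begin{Definition}
A Landau--Lifshitz datum $(W,a,b,c)$ consists of a factoring subalgebra $W$, two commuting elements $a,b\in L_0$ normalising $W$, and a constant $c\in\CC$. Its Lax pair is
\begin{equation}\label{eq:Lax}
X=a+\widehat{\lambda S},\qquad T=b+\widehat{\lambda^2S}+\widehat{\lambda T_1},\qquad T_1=JS_x+\Pi U_0+cS,\qquad U_0=a_0+AS.
\end{equation}
\end{Definition}

The next lemma is the known construction \cite{GS99,Sok}, written in our notation and with the constant terms $a,b$ included. Put $Z=U_0-\Pi U_0$.

\begin{Lemma}\label{lem:equation}
For the pair \eqref{eq:Lax}, the equation $X_t-T_x+[X,T]=0$ is equivalent to \eqref{eq:LL} with
\begin{align}
Pv&=\Pi Av-JAJv-2[Z,Jv]+cv,\label{eq:P}\\
f&=[S,(B-C)S-A\Pi U_0+a_{-1}-b_0+ca_0]-[Z,\Pi U_0].\label{eq:f}
\end{align}
\end{Lemma}
\begin{proof}
The curvature lies in $W$, so it vanishes if and only if its polar part does. The coefficients of $\lambda^3$ and $\lambda^2$ vanish identically. The coefficient of $\lambda$ is
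$$S_t-(T_1)_x+[U_0,T_1]+[S,b_0+CS+AT_1-a_{-1}-BS].$$
Differentiating $\Pi U_0=[S,[S,U_0]]$ and using \eqref{eq:J}, we find
\begin{equation}\label{eq:dPi}
d(\Pi U_0)(v)=\Pi Av-[Z,Jv]+[\Pi U_0,Jv].
\end{equation}
Substitution gives the result.
\end{proof}

We next attach a curve to $W$, following \cite{Ost,Abe}. The following lemma is stated for slightly more general subalgebras, which appear in Section \ref{sec:normal}.

\begin{Lemma}\label{lem:mult}
Let $W'\subset L$ be a subalgebra with $W'\cap L_0=0$ whose leading terms include $\lambda^k\g$ for all large $k$. Then the ring $R=\{\rho\in\CC((z)):\rho W'\subset W'\}$ contains elements of every large degree, and no nonzero element of negative degree.
\end{Lemma}
\begin{proof}
By Burnside's theorem, $\operatorname{End}\g$ is spanned by finitely many products of operators $\ad y$. Hence, for every $E\in\operatorname{End}\g$ and all large $k$, the associative algebra generated by $\ad W'$ contains an element $\lambda^kE+\text{(lower terms)}$. By \cite{Raz}, there is a multilinear polynomial which takes only scalar values on $\operatorname{End}\g$, not all zero. Evaluating it on such elements gives scalars of every large degree, and these preserve $W'$. Finally, a high power of a nonzero series of negative degree would map a nonzero element of $W'$ into $L_0$.
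\end{proof}

If a finite group $\Gamma$ acts on $\g$ and on a compact Riemann surface $\Sigma$, the corresponding \emph{automorphic Lie algebra} $(\g\otimes\mc O)^\Gamma$ consists of the equivariant meromorphic maps $\Sigma\to\g$ with poles in a prescribed finite union of orbits. Here $\mc O$ is the ring of meromorphic functions with poles in that set.

\begin{Proposition}\label{prop:curve}
Let $W$ be a factoring subalgebra, with $R$ as in Lemma \ref{lem:mult}. The normalisation of $\operatorname{Spec}R$ is a compact Riemann surface $\mc C$ minus one point $\infty$, at which $z$ is a formal coordinate. The algebra $W$ has a subalgebra of finite codimension in common with an automorphic Lie algebra on a Galois cover of $\mc C$. Moreover, $W/\mf pW\cong\g$ for all but finitely many maximal ideals $\mf p\subset R$.
\end{Proposition}
\begin{proof}
Choose $\rho\in R$ of degree $k>0$. Comparing leading terms shows that $R$ and $W$ are free $\CC[\rho]$-modules of ranks $k$ and $k\dim\g$. Thus the fraction field $F$ of $R$ is the function field of a curve $\mc C$ on which $\rho$ has a single pole. As $F$ contains an element of degree $-1$, its completion at this pole is $\CC((z))$.

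The algebra $FW$ has dimension $\dim\g$ over $F$ and spans $L$ over $\CC((z))$, so it is an $F$-form of $\g$. By the theorems of Tsen and Steinberg \cite{Ste}, every such form is quasi-split. That is, $FW\cong(\g\otimes\CC(\Sigma))^\Gamma$ for a Galois cover $\Sigma\to\mc C$ whose group $\Gamma$ acts on $\g$ by diagram automorphisms. Let $\mf A$ be the automorphic Lie algebra with poles above $\infty$. Then $\mf A$ and $W$ are finitely generated $R$-modules spanning the same vector space over $F$. So $\mf A\cap W$ has finite codimension in both, and they have the same fibre at almost every $\mf p$. At a smooth point over which the cover is unramified, the fibre of $\mf A$ is $\g$.
\end{proof}

We call $\operatorname{Spec}R$ the \emph{spectral curve}. We will twice use the following observation.

\begin{Remark}\label{rem:centroid}
Let $\mf a$ be a Lie algebra over a commutative unital $\CC$-algebra $R$, and let $\pi:\mf a\to\mf l$ be a surjection onto a finite-dimensional simple Lie algebra. If $\pi(u)=0$ and $\rho\in R$, then $\pi(\rho u)$ is central and hence zero. So $R$ acts on $\mf l$, by scalars according to Schur's lemma. Thus $\pi$ factors through $\mf a/\mf p\mf a$, where $\mf p$ is the kernel of a character of $R$.
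\end{Remark}

\subsection{Zero-curvature representations and the prolongation algebra}
Let $\mc F$ be the ring of germs, at a fixed jet, of holomorphic functions of finitely many of $S,S_x,S_{xx},\dots$. Let $\mc K$ be its fraction field, and let $D_x,D_t$ be the total derivatives defined by \eqref{eq:LL}. If $g\in\mc K$ is nonconstant of order $k\geq0$, then $D_xg$ has order exactly $k+1$.

A ZCR with values in a Lie algebra $\mf l$ is a pair $X,T\in\mf l\otimes\mc F$ such that
\begin{equation}\label{eq:ZCR}
D_tX-D_xT+[X,T]=0.
\end{equation}
Its order is the order of $X$. Put $\nabla_x=D_x-\ad X$ and $\nabla_t=D_t-\ad T$. We call a ZCR \emph{irreducible} if $\mf l$ is finite-dimensional and simple, and $\mf l\otimes\mc K$ has no proper nonzero $\nabla_x$-invariant subspace. Two irreducible ZCRs are \emph{equivalent} if their operators $\nabla_x$ are intertwined by an invertible matrix over $\mc K$. Gauge equivalent ZCRs are equivalent. The existence of infinitely many equivalence classes is our precise meaning of a Lax pair with a nonremovable spectral parameter.

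The WE algebra $\mf P$ is the Lie algebra carrying the universal ZCR of order zero. Let us construct it. If $X=X(S)$, the terms of highest order in \eqref{eq:ZCR} give $T=dX(JS_x)+Y(S)$. The terms quadratic in $S_x$ then give $\operatorname{Hess}X(v,Jv)=0$. By Lemma \ref{lem:killing},
$$X=X_0+\xi(S)$$
with $\xi:\g\to\mf l$ linear. The remaining terms are
\begin{align}
dY(v)&=\xi(Pv)+[X,\xi(Jv)],\label{eq:one}\\
0&=\xi(f)+[X,Y].\label{eq:zero}
\end{align}
Thus $\mf P$ is generated by $X_0$, $\xi(\g)$ and the value $Y_0$ of $Y$ at the base point. The relations say that the right-hand side of \eqref{eq:one} is a closed form, and that \eqref{eq:zero} holds for its primitive.

Let $\w\subset\mf P$ be the subalgebra generated by $\xi(\g)$. It is filtered by the spans $\w_k$ of brackets of length at most $k$.

\begin{Proposition}\label{prop:gr}
The subalgebra $\w$ is an ideal with $\mf P/\w\cong\CC^2$, and $[X_0,\w_k]\subset\w_k$, $[Y_0,\w_k]\subset\w_{k+2}$. The assignment $\lambda y\mapsto\xi(y)$ extends to a surjection $\n\to\gr\w$. If $\mf P$ is infinite-dimensional, this is an isomorphism.
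\end{Proposition}
\begin{proof}
Regard $P$ as a $\g$-valued one-form. The exterior derivative of \eqref{eq:one} is
\begin{equation}\label{eq:closed}
\xi(dP(v,w))+[\xi v,\xi Jw]-[\xi w,\xi Jv]+2[X,\xi[v,w]]=0.
\end{equation}
For $v,w\in\m^+$ the last term vanishes. For $v\in\m^+$ and $w\in\m^-$ the two middle terms cancel. Hence
$$[\xi\m^+,\xi\m^+]\subset\w_1,\qquad [X_0+\xi S,\xi\mf z]\subset\w_1.$$
As $S\in\mf z$, we obtain $[X_0,\xi S]\in\w_1$ for all $S$. Therefore $[X_0,\w_1]\subset\w_1$ and $[\xi S,\xi\mf z]\subset\w_1$. Now \eqref{eq:one} gives $Y-Y_0\in\w_2$, and \eqref{eq:zero} gives $[X_0+\xi S,Y_0]\in\w_3$ for all $S$. So $[X_0,Y_0]$ and $[\w_1,Y_0]$ lie in $\w_3$. The quotient $\mf P/\w$ has dimension exactly two, because any two commuting constants form a ZCR.

Suppose $\g\neq\mf{sl}(2,\CC)$. By Zariski density, the kernel of the bracket $\Lambda^2\g\to\w_2/\w_1$ contains the span of $\Lambda^2\m^+$ and $S\wedge\mf z$ over all $S\in M$. This span is a $G$-module. Take $S$ dominant, so that $e_\theta\in\m^+$. If $e_{\theta-\alpha}\in\m^+$, then $e_\theta\wedge e_{\theta-\alpha}\in\Lambda^2\m^+$. Otherwise $e_{\theta-\alpha}\in\mf z$, and $e_\theta$ maps $S\wedge e_{\theta-\alpha}$ to $-e_\theta\wedge e_{\theta-\alpha}$. Thus the defining relations of $\n$ hold in $\gr\w$.

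Suppose $\g=\mf{sl}(2,\CC)$. Define a linear map $\eta$ by $\eta([y,y'])=[\xi y,\xi y']$. By \eqref{eq:one}, $Y\equiv Y_0'+\eta(S)$ modulo $\w_1$, for some constant $Y_0'$. By \eqref{eq:zero}, the polynomial $[X_0+\xi S,Y_0']+[\xi S,\eta S]$ vanishes modulo $\w_2$ on the quadric $M$. Its quadratic part therefore vanishes on the nilpotent cone. So $[\xi e,[\xi h,\xi e]]\in\w_2$ for every $\mf{sl}_2$-triple, as required.

The last claim holds because all proper graded quotients of $\n$ are finite-dimensional.
\end{proof}

\section{Normal forms of prolongation algebras}\label{sec:normal}
In this section we show that an infinite-dimensional WE algebra can be embedded in $L$, modulo central elements, in such a way that the universal ZCR takes the form \eqref{eq:Lax}. We then treat ZCRs of higher order and prove the main theorem.

\subsection{Filtered deformations of $\lambda\g[\lambda]$}
Let $\mf D=L\rtimes\CC((z))\partial_\lambda$. Its homogeneous components are $\mf D^k=\lambda^k\g\oplus\CC\lambda^{k+1}\partial_\lambda$, and we write $\mf D_{\le k}$ for the associated filtration. The group $\mc G=\exp\ad\mf D_{\le-1}$ is generated by the substitutions $\lambda\mapsto\lambda+O(1)$ and by conjugations with $G$-valued series equal to $1$ at $z=0$.

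The action of $\n$ on $\bigoplus_k\mf D^k$ is $\CC[\lambda^{\pm1}]$-linear. Setting $\lambda=1$ gives the $\n$-module
$$N=\g\oplus\CC\partial,\qquad y\cdot(u+\kappa\partial)=[y(1),u]-\kappa y'(1).$$
Each $\mf D^k$ maps isomorphically onto $N$. So, for every integer $d$, the complex of homogeneous cochains of degree $d$ on $\n$ with values in $\bigoplus_k\mf D^k$ is isomorphic to the complex of all cochains with values in $N$.

\begin{Lemma}\label{lem:vanish}
We have $H^q(\n,N)=0$ for $q=0,1,2$.
\end{Lemma}
\begin{proof}
The case $q=0$ holds because $y(1)$ and $y'(1)$ can be chosen independently. Put $p=\lambda(\lambda-1)^2$ and $I_k=p^k\g[\lambda]$. The ideal $I_1$ acts trivially on $N$.

\medskip\noindent\textbf{Step 1: $\g[\lambda]$ acts trivially on the image of $H_2(I_2)\to H_2(I_1)$.}

Fix a Cartan subalgebra $\mf h$. Let $\omega$ be a scalar $2$-cocycle on $I_1$ supported on pairs of total weight $\mu\ne0$, and choose $h\in\mf h$ with $\mu(h)=1$. The operator $\ad(ph)$ is injective on the weight space $\mu$. After subtracting a coboundary, we may therefore assume $\omega(ph,\cdot)=0$. For $y,y'\in I_1$ of weights $\nu,\nu'$ with $\nu+\nu'=\mu$, the cocycle identity reads
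\begin{equation}\label{eq:cocycle}
\nu(h)\,\omega(p^jy,y')+\nu'(h)\,\omega(y,p^jy')=\omega(p^jh,[y,y']),\qquad j\geq1.
\end{equation}
The right-hand side vanishes for $j=1$. Taking $j=1$ and $y=p^2h$ gives $\omega(p^2h,I_2)=0$, so it also vanishes for $j=2$. Writing $\omega_{ij}=\omega(p^iy,p^jy')$, we obtain
$$\nu(h)\omega_{20}+\nu'(h)\omega_{11}=0,\qquad \nu(h)\omega_{11}+\nu'(h)\omega_{02}=0,\qquad \nu(h)\omega_{20}+\nu'(h)\omega_{02}=0.$$
Adding the first two equations and subtracting the third gives $\omega_{11}=0$. So $\omega$ vanishes on $I_2\times I_2$. It follows that $\mf h$ acts trivially on the image of $H_2(I_2)$ in $H_2(I_1)$. The ideal of $\g[\lambda]$ generated by $\mf h$ is all of $\g[\lambda]$.

\medskip\noindent\textbf{Step 2: every class comes from $\n/I_4$.}

A $1$-cocycle vanishes on $[I_1,I_1]=I_2$. A class in $H^2(\n,N)$ defines an extension $\mf e$ of $\n$ by $N$, and restricts to an $\n$-equivariant map $H_2(I_1)\to N$. By Step 1, this map sends the image of $H_2(I_2)$ into $N^{\n}=0$. Hence the preimage $\mf e_2\subset\mf e$ of $I_2$ is a split central extension. Then $[\mf e_2,\mf e_2]$ is an ideal of $\mf e$ mapping isomorphically onto $I_4$, and so $\mf e$ is pulled back from $\n/I_4$.

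\medskip\noindent\textbf{Step 3: the local computation.}

Put $s=\lambda-1$. Then $\n/I_k\cong\n/\lambda^k\g[\lambda]\oplus\g[s]/s^{2k}\g[s]$, and the first summand acts trivially on $N$. By the K\"unneth formula, it suffices to show that $\varinjlim_kH^j(\g[s]/s^k\g[s],N)=0$ for $j\le2$. By the Hochschild--Serre theorem, it suffices in turn that
$$\mc H^j(N):=\varinjlim_kH^j\big(s\g[s]/s^k\g[s],N\big)^{\g}$$
vanishes for $j\le2$. Consider the sequence $0\to\g\to N\to\CC\to0$. The algebra $s\g[s]\cong\n$ acts trivially on its outer terms $V$, so $\mc H^j(V)=\operatorname{Hom}_\g(H_j(\n),V)$ for these. By the Garland--Lepowsky theorem, the only nonzero groups of this kind with $j\le2$ are $\mc H^0(\CC)=\CC$ and $\mc H^1(\g)=\CC$. The connecting map between them is injective, since $N$ has no invariants. The long exact sequence completes the proof.
\end{proof}

\begin{Proposition}\label{prop:embed}
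Suppose that $\mf P$ is infinite-dimensional. Then there is a homomorphism $\phi:\mf P\to\mf D$ with $\phi(\xi y)\in\lambda y+\mf D_{\le0}$ for $y\in\g$. It is unique up to $\mc G$, it is injective on $\w$, and $\phi(X_0)\in\mf D_{\le0}$, $\phi(Y_0)\in\mf D_{\le2}$.
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:gr}, $\gr\w=\n$. Start with a filtered linear map $\phi:\w\to\mf D$ inducing the inclusion of $\n$. Suppose that $[\phi u,\phi v]-\phi[u,v]$ lowers the filtration by $d\geq1$. By the Jacobi identity, its leading part is a $2$-cocycle of degree $-d$. By Lemma \ref{lem:vanish}, it is cancelled by adding to $\phi$ a map of degree $-d$. These corrections converge $z$-adically to a homomorphism, which is injective because $\gr\phi$ is.

The leading part of the difference of two such homomorphisms is a $1$-cocycle of some degree $-d<0$. It is cancelled by $\exp\ad u$ with $u\in\mf D^{-d}$. Iterating gives uniqueness on $\w$ up to $\mc G$.

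Let $\delta$ be a derivation of $\w$ raising the filtration by at most $m$. The same successive approximation, using $H^1=0$, gives $u\in\mf D_{\le m}$ with $\phi\circ\delta=\ad u\circ\phi$. Since $H^0=0$, the centraliser of $\phi(\w)$ in $\mf D$ is zero, so $u$ is unique. Applying this to the adjoint action of $\mf P$ on $\w$ extends $\phi$ uniquely to $\mf P$.
\end{proof}

\subsection{Isospectrality}
The vector fields in $\mf D$ cannot be avoided at the previous stage. For instance, the elements $\lambda y+\chi(y)\lambda\partial_\lambda$, with $\chi\in\g^*$, generate a filtered deformation of $\n$. We now show that the equation rules them out.

\begin{Proposition}\label{prop:iso}
Let $\phi$ be any homomorphism as in Proposition \ref{prop:embed}. Then $W=\phi(\w)$ is a factoring subalgebra, and $\phi$ maps the universal ZCR to the Lax pair of a datum $(W,a,b,c)$. Moreover, $\mf P\cong W\rtimes\CC^2$, where $\CC^2$ acts by $\ad a$ and $\ad b$.
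\end{Proposition}
\begin{proof}
Write $\phi(X)=\alpha\partial_\lambda+U$ and $\phi(Y)=\beta\partial_\lambda+V$. Here $U=\lambda S+U_0+\cdots$, and $\deg\alpha\le1$, $\deg V\le2$, $\deg\beta\le3$. With a prime denoting $\partial_\lambda$, equations \eqref{eq:one} and \eqref{eq:zero} become
\begin{subequations}
\begin{align}
d\beta(v)&=d\alpha(Pv)+\alpha\,d\alpha(Jv)'-\alpha'\,d\alpha(Jv),\label{eq:a}\\
dV(v)&=dU(Pv)+\alpha\,dU(Jv)'-d\alpha(Jv)\,U'+[U,dU(Jv)],\label{eq:b}\\
0&=d\alpha(f)+\alpha\beta'-\beta\alpha',\label{eq:c}\\
0&=dU(f)+\alpha V'-\beta U'+[U,V].\label{eq:d}
\end{align}
\end{subequations}

\noindent\textbf{Step 1: $\deg\alpha<0$ and $\deg\beta\le0$.}

By \eqref{eq:a}, $\beta_3$ and $\beta_2$ are constant. By \eqref{eq:b}, $V_2=S+y$ with $y\in\g$ constant. The coefficient of $\lambda^3$ in \eqref{eq:d} is $[S,y]-\beta_3S$, so $\beta_3=0$ and $y=0$. The coefficient of $\lambda^2$ then gives
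$$\beta_2=2\alpha_1,\qquad [S,V_1]=[S,U_0].$$
The coefficient of $\lambda^2$ in \eqref{eq:c} is $\alpha_1\beta_2$. Hence $\alpha_1=\beta_2=0$, and \eqref{eq:a} shows that $\beta_1$ is constant. The coefficient of $\lambda$ in \eqref{eq:d} is
$$f+(2\alpha_0-\beta_1)S+[S,V_0]+[U_0,V_1]+[U_{-1},S].$$
Pair this with $S$. Since $([S,U_0],V_1)=([S,V_1],V_1)=0$, we get $\beta_1=2\alpha_0$. So $\alpha_0$ is constant, and the coefficient of $\lambda^0$ in \eqref{eq:c} is $\alpha_0\beta_1$. Hence $\alpha_0=\beta_1=0$.

\medskip\noindent\textbf{Step 2: $\alpha=0$.}

Suppose that, at some point $S$, the element $u=\phi(X(S))$ has $\alpha\ne0$, of degree $-j\le-1$. We first show that $W'=\phi(\w)\cap L$ is nonzero. Consider the operator
$$s_4(u_1,u_2,u_3,u_4)=\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\ad u_{\sigma(1)}\cdots\ad u_{\sigma(4)}.$$
It vanishes identically on vector fields in one variable. Indeed, it involves four derivatives in total, whereas a nonzero alternating expression in four functions needs at least $0+1+2+3$. So $s_4(u,u_2,u_3,u_4)u_5\in W'$ whenever $u_2,\dots,u_5\in\phi(\w)$.

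For $y_1,y_2,y_3\in L$, put $B_i=\ad y_i$ and $\dot B_i=\ad[u,y_i]$. As an operator on $L$,
$$s_4(u,y_1,y_2,y_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\big(\dot B_{\sigma(1)}B_{\sigma(2)}B_{\sigma(3)}+B_{\sigma(1)}B_{\sigma(2)}\dot B_{\sigma(3)}\big).$$
Replacing $y_1$ by $\lambda y_1$ changes $\dot B_1$ into $\lambda\dot B_1+\alpha B_1$. Therefore
\begin{equation}\label{eq:s4}
s_4(u,\lambda y_1,y_2,y_3)y_4-s_4(u,y_1,y_2,y_3)(\lambda y_4)=\alpha\big(B_1[B_2,B_3]+[B_2,B_3]B_1\big)y_4.
\end{equation}
Take an $\mf{sl}_2$-triple $(h,e,e_-)$ in $\g$ and let $(y_1,y_2,y_3,y_4)=\lambda^m(h,e,e_-,e)$. The right-hand side is $8\alpha\lambda^{4m}e$, of degree $4m-j$.

The vector field parts of the elements of $\phi(\w)$ lie in $\mf D_{\le0}$, as this holds for the generators. Hence every element of $\n$ is congruent modulo $\mf D_{\le0}$ to an element of $\phi(\w)$. Making this replacement in all arguments other than $u$ changes the left-hand side of \eqref{eq:s4} by terms of degree at most $3m+2$. For $m>j+2$ we obtain a nonzero element of $W'$.

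Thus $W'$ is a nonzero ideal of $\phi(\w)$. Its leading terms form a nonzero graded ideal of $\n$, so Lemma \ref{lem:mult} applies to $W'$. Since $u$ normalises $W'$ and $[u,\rho w]=\alpha\rho'w+\rho[u,w]$, the ring $R$ is stable under $\alpha\partial_\lambda$. This derivation lowers every nonzero degree by exactly $j+1\geq2$. Applying it repeatedly to an element of $R$ whose degree is not divisible by $j+1$, we reach a nonzero element of negative degree. This is a contradiction.

\medskip\noindent\textbf{Step 3: $\beta=0$.}

By Step 2, $W=\phi(\w)$ lies in $L$, and it is factoring because $\gr W=\n$. Also $a=\phi(X_0)\in L_0$, and $\beta$ is constant by \eqref{eq:a}. After changing $Y_0$ by an element of $\w$, we have $\phi(Y_0)=\beta\partial_\lambda+b$ with $b\in L_0$. Define $\Omega\in(\operatorname{End}\g)((z))$ by $\Omega y=\widehat{\lambda y}$. The element $[\phi(Y_0),\Omega y]$ of $W$ has polar part $\lambda[b_0,y]$, so
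$$\beta\Omega'+(\ad b)\Omega=\Omega\ad b_0.$$
Multiplying by $\Omega^{-1}$ and taking traces gives $\beta\operatorname{tr}(\Omega'\Omega^{-1})=0$. Since $\operatorname{tr}(\Omega'\Omega^{-1})=z\dim\g+O(z^2)$, we get $\beta=0$.

Now $\phi([X_0,Y_0])=[a,b]\in W\cap L_0=0$. As $[X_0,Y_0]\in\w$, it follows that $[X_0,Y_0]=0$. Hence $\mf P\cong W\rtimes\CC^2$.

\medskip\noindent\textbf{Step 4: the Lax pair.}

We have $U=a+\widehat{\lambda S}$ and $V=b+\widehat{\lambda^2S}+\widehat{\lambda V_1}$. By Step 1, $V_1=\Pi U_0+\zeta$ with $\zeta(S)\in\mf z$. The coefficient of $\lambda$ in \eqref{eq:b} reads $dV_1(v)=Pv+[U_0,Jv]+JAJv$. Comparing with \eqref{eq:dPi}, we see that $d\zeta(v)\in\m$. Differentiating $[S,\zeta]=0$ then gives $d\zeta(v)=[\zeta,Jv]$. The exterior derivative of this equation is
$$0=[\zeta,[Jv,Jw]+2[v,w]]=[\zeta,[v,w]].$$
So $\zeta$ is central in $\mf z$, that is, $\zeta=cS$. Since $d\zeta$ is tangent, $c$ is constant. This gives \eqref{eq:Lax}.
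\end{proof}

\subsection{Zero-curvature representations of higher order}
We now show that ZCRs involving derivatives of $S$ cannot supply a spectral parameter which the WE algebra misses.

\begin{Proposition}\label{prop:order}
The irreducible ZCRs of \eqref{eq:LL} which are not gauge equivalent to a ZCR of order zero fall into finitely many equivalence classes.
\end{Proposition}
\begin{proof}
The distributions $\m^\pm$ are parallel, so there are local coordinates $u$ on $M$ in which $J$ is constant. In these coordinates the Christoffel symbols vanish on $\m^+\times\m^-$. Write $u_k=D_x^ku$. The equation takes the form $u_t=Ju_2+\Phi(u,u_1)$, where $\partial^2\Phi/\partial u_1^2$ vanishes on $\m^+\times\m^-$. Put $\Phi_k=\partial\Phi/\partial u_k$ and $X_k=\partial X/\partial u_k$.

Suppose that $X$ has order $p\geq1$, minimal in its gauge class. Since $\nabla_xT=D_tX$, the function $T$ has order at most $p+1$, and $\partial T/\partial u_{p+1}=X_pJ$. Consider the characteristic element $E=\sum_k(-\nabla_x)^kX_k$, which is an $\mf l$-valued covector.

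We claim that $E$ has order $n\in\{2p-1,2p\}$, and that $\sigma=\partial E/\partial u_n$ is a symmetric or skew-symmetric bilinear form. If $\partial^2X/\partial u_p^2\neq0$, this holds with $n=2p$ and $\sigma=\pm\partial^2X/\partial u_p^2$. Otherwise $X=q(u_p)+q_0$, with $q$ and $q_0$ of order less than $p$. Then $E$ has order at most $2p-1$, and
$$\frac{\partial E(v)}{\partial u_{2p-1}}(w)=\pm\big(\partial_vq(w)-\partial_wq(v)-[q(v),q(w)]\big),$$
where the derivatives on the right are taken in the variables $u_{p-1}$. If this curvature vanished, a gauge transformation would remove the term $q(u_p)$ and lower the order. This proves the claim.

Let $\delta u$ satisfy the linearised equation. Linearising \eqref{eq:ZCR} gives $\nabla_t\delta X=\nabla_x\delta T$. Modulo the image of $\nabla_x$ we have $\delta X\equiv E(\delta u)$. Integration by parts therefore yields, for constant vectors $v$, the identity of \cite{Mar,Sak}:
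\begin{equation}\label{eq:char}
\nabla_tE(v)+\nabla_x^2E(Jv)-\nabla_x\big(E(\Phi_1v)\big)+E(\Phi_0v)=0.
\end{equation}
Differentiating with respect to $u_{n+2}$ gives $\sigma(v,Jw)+\sigma(Jv,w)=0$. So $\sigma$ vanishes on $\m^+\times\m^+$ and on $\m^-\times\m^-$. By the claim, it is nonzero on $\m^+\times\m^-$.

Now take $v\in\m^+$ and differentiate \eqref{eq:char} with respect to $u_{n+1}$ in a direction $w\in\m^-$. With $\tau=\partial E/\partial u_{n-1}$, the first three terms contribute respectively
\begin{gather*}
\sigma(v,\Phi_1w)-\tau(v,w)+[X_n(w),E(v)],\\
2\nabla_x\sigma(v,w)+\tau(v,w)-[X_n(w),E(v)],\\
-\sigma(\Phi_1v,w).
\end{gather*}
In the last line we used the vanishing of $\partial^2\Phi/\partial u_1^2$ on $(v,w)$. The fourth term contributes nothing. Hence
$$2\nabla_x\sigma(v,w)=\sigma(\Phi_1v,w)-\sigma(v,\Phi_1w).$$
Let $\Phi_1^\pm$ be the diagonal blocks of $\Phi_1$. We have shown that $\sigma$ is a nonzero map $\m^+\otimes\m^-\otimes\mc K\to\mf l\otimes\mc K$ intertwining
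$$D_x+\tfrac12(\Phi_1^+\otimes1-1\otimes\Phi_1^-)$$
with $\nabla_x$. By irreducibility it is surjective. So $(\mf l\otimes\mc K,\nabla_x)$ is a composition factor of a finite-dimensional differential module which depends only on the equation.
\end{proof}

\subsection{The classification}
We can now state and prove the main result.

\begin{Theorem}\label{thm:main}
For an equation of the form \eqref{eq:LL}, the following are equivalent.
\begin{enumerate}
\item[i)] The WE algebra $\mf P$ is infinite-dimensional.
\item[ii)] There are infinitely many inequivalent irreducible ZCRs.
\item[iii)] The functions $P$ and $f$ are given by \eqref{eq:P} and \eqref{eq:f} for a Landau--Lifshitz datum $(W,a,b,c)$.
\end{enumerate}
In this case $\mf P\cong W\rtimes\CC^2$, where $\CC^2$ acts by $\ad a$ and $\ad b$. Two data define the same equation if and only if their Lax pairs are conjugate under $\mc G$. Apart from finitely many equivalence classes, every irreducible ZCR is gauge equivalent to the one given by evaluating \eqref{eq:Lax} at a point of the spectral curve.
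\end{Theorem}
\begin{proof}
The implication i)$\Rightarrow$iii) follows from Propositions \ref{prop:embed} and \ref{prop:iso} and Lemma \ref{lem:equation}. Conversely, the Lax pair of a datum defines a homomorphism $\mf P\to L$ with $\xi(y)\mapsto\widehat{\lambda y}$. These elements generate $W$, so iii) implies i). This homomorphism is of the kind considered in Proposition \ref{prop:embed}, which gives the statements on $\mf P$ and on uniqueness.

Next consider a ZCR of order zero with values in a simple algebra $\mf l$, given by a homomorphism $\pi:\mf P\to\mf l$. If it is irreducible, then $\pi$ is surjective, because $\pi(\mf P)\otimes\mc K$ is invariant. Conversely, suppose that $\pi$ is surjective. Then $\pi(\w)=\mf l$, because $\mf P/\w$ is abelian. Write a basis of a $\nabla_x$-invariant subspace in reduced echelon form. The $x$-derivatives of its entries are polynomials in these entries and in those of $X(S)$. Comparing orders shows that the entries are constant. So the subspace is spanned by an ideal of $\mf l$, and the ZCR is irreducible. The same comparison of orders shows that an intertwiner between two such ZCRs is constant. Hence they are equivalent if and only if the two homomorphisms have the same kernel.

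A finite-dimensional Lie algebra has only finitely many ideals with simple quotient. Together with Proposition \ref{prop:order}, this proves ii)$\Rightarrow$i).

Finally, assume iii). The operators $\ad a$ and $\ad b$ are $R$-linear. They act by inner derivations on each fibre $W/\mf pW\cong\g$ of Proposition \ref{prop:curve}. So evaluation at $\mf p$ extends to a surjection $\mf P\to\g$. Distinct points give distinct kernels, which proves ii). A surjection from $\mf P$ onto a simple algebra is determined by its restriction to $W$, and by Remark \ref{rem:centroid} this restriction factors through a fibre. With Proposition \ref{prop:order}, this proves the last claim.
\end{proof}

From now on, we call \eqref{eq:LL} \emph{integrable} if these conditions hold.

\begin{Remark}\label{rem:frame}
The parameters $a,b,c$ describe a moving frame. A Galilean change of variables replaces $T$ by $T-cX$ and makes $c=0$. The gauge transformation $\exp\ad(-xa-tb)$ preserves $W$. It turns \eqref{eq:Lax} into the Lax pair of $(W,0,0,0)$ for the rotated field $e^{-\ad(xa_0+tb_0)}S$.
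\end{Remark}

\section{Hamiltonian Landau--Lifshitz systems}\label{sec:ham}
In this section we determine which integrable equations are Hamiltonian for the standard Poisson bracket of a spin field. This means that $S_t=[S,\delta H/\delta S]$ with
$$H=\int\Big(-\tfrac12(S_x,S_x)+\vartheta(S_x)+\varphi(S)\Big)dx,$$
for a local one-form $\vartheta$ and a function $\varphi$. Equivalently,
$$(JPv,w)=-d\vartheta(v,w),\qquad f=J\operatorname{grad}\varphi.$$

Identify $\g\otimes\g$ with $\operatorname{End}\g$ using the Killing form. By an \emph{$r$-matrix} we mean a meromorphic solution $r(z)=z^{-1}\mathrm{Id}+A+Bz+\cdots$ of
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\qquad r_{ij}=r_{ij}(z_i-z_j).$$
We use the following results of Belavin and Drinfeld \cite{BD82,BD83}. For their formulation in terms of formal series and subalgebras, see \cite{Abe,AB}.
\begin{enumerate}
\item[(BD1)] For an $r$-matrix, $A$ is skew-symmetric and $B$ is symmetric. The span $W_r$ of the series $r^{(k)}(z)y$, for $k\geq0$ and $y\in\g$, is a factoring subalgebra.
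\item[(BD2)] Every factoring subalgebra which is isotropic for $\operatorname{res}_{z=0}(u,v)\,dz$ is conjugate under $\mc G$ to some $W_r$, where $r$ is elliptic, trigonometric (rational in $e^{\kappa z}$), or rational.
\item[(BD3)] Elliptic $r$-matrices exist only for $\g=\mf{sl}(N,\CC)$. Such an $r$-matrix has simple poles on a lattice $\Lambda$. It is equivariant for an action of $\Lambda/N\Lambda$ on $\g$ by inner automorphisms without nonzero fixed vectors.
\end{enumerate}

For a factoring subalgebra, write $A=A_++A_-$ for the symmetric and skew-symmetric parts of $A$.

\begin{Lemma}\label{lem:scalar}
If the equation of a datum is Hamiltonian, then $A_+$ is scalar.
\end{Lemma}
\begin{proof}
Put $\vartheta_0=(A_-S+a_0,[S,dS])$. From \eqref{eq:P} we obtain
\begin{equation}\label{eq:JP}
(JPv,w)=-d\vartheta_0(v,w)+c(S,[v,w])-2(A_+S,[v,w])-\big((A_+v,Jw)+(A_+Jv,w)\big).
\end{equation}
The last bracket is symmetric in $v,w$, and the other terms are skew-symmetric. So it must vanish, which gives $(A_+u,v)=0$ for $u,v\in\m^+$. This holds at every point of $M$. Differentiating along the action of $w\in\m^-$ gives
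$$(A_+v,[w,u])-(A_+u,[v,w])=0.$$
The Kirillov--Kostant form $(S,[v,w])$ is closed, so $(A_+S,[v,w])$ must be closed too. Evaluating its derivative on $u,v,w$ gives
$$(A_+v,[w,u])+(A_+u,[v,w])=0.$$
Therefore $A_+\m^+$ is orthogonal to $\m^+\oplus\mf z$, that is, $A_+\m^+\subset\m^+$. Likewise $A_+\m^-\subset\m^-$, and then $A_+\mf z\subset\mf z$ by symmetry. So $A_+$ commutes with $\ad S$ for all $S\in M$, and Schur's lemma applies.
\end{proof}

This condition on a single Taylor coefficient implies skew-symmetry to all orders.

\begin{Lemma}\label{lem:isotropic}
If $A_+$ is scalar, there is a form $\mu=(1+\mu_1z+\mu_2z^2+\cdots)\,dz$ such that $W$ is isotropic for $\langle u,v\rangle=\operatorname{res}_{z=0}(u,v)\mu$.
\end{Lemma}
\begin{proof}
We argue by induction on $k\geq2$. Suppose that $\langle u,v\rangle=0$ for all $u,v\in W$ with $\deg u+\deg v<k$. Define $\psi_1,\dots,\psi_{k-1}\in\operatorname{End}\g$ by
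$$\big\langle\widehat{\lambda^{k-l}y},\widehat{\lambda^ly'}\big\rangle=(y,\psi_ly').$$
Changing $\mu_{k-1}$ adds the same scalar to every $\psi_l$ and does not affect lower degrees. So it suffices to show that all $\psi_l$ equal one scalar.

For $k=2$ we have $\psi_1=2A_++\mu_1$. Let $k\geq3$. Invariance of the form on elements of degrees $1$, $k-l-1$ and $l$ gives
\begin{equation}\label{eq:psi}
[\psi_ly,y']=[y,\psi_1y'],\qquad 1\le l\le k-2.
\end{equation}
In particular $[\psi_1y,y]=0$, so $\psi_1$ preserves each Cartan subalgebra $\mf h$. Taking $l=1$, $y\in\mf h$ and $y'=e_\alpha$ shows that $\alpha\circ\psi_1\in\CC\alpha$ on $\mf h$ for every root $\alpha$. As the root system is irreducible, $\psi_1$ is scalar on $\mf h$. Thus every semisimple element is an eigenvector of $\psi_1$, and $\psi_1$ is scalar. Now \eqref{eq:psi} gives $\psi_l=\psi_1$ for $l\le k-2$, and $\psi_{k-1}$ is the transpose of $\psi_1$.
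\end{proof}

\begin{Theorem}\label{thm:ham}
An equation \eqref{eq:LL} is both Hamiltonian and integrable if and only if it is defined by a datum $(W_r,a,b,c)$, where $r$ is an elliptic, trigonometric or rational $r$-matrix. In the moving frame of Remark \ref{rem:frame}, it is then the equation with Hamiltonian $H_r$ given by \eqref{eq:Hr}.
\end{Theorem}
\begin{proof}
Suppose that the equation is Hamiltonian and integrable. By Theorem \ref{thm:main} and Lemmas \ref{lem:scalar} and \ref{lem:isotropic}, its subalgebra $W$ is isotropic for $\operatorname{res}(u,v)\,dz$ after the substitution $z\mapsto\int\mu$. This substitution belongs to $\mc G$. By (BD2), $W$ is conjugate to some $W_r$. By Proposition \ref{prop:iso}, the conjugated Lax pair is again that of a datum.

Conversely, for $W_r$ we have $\widehat{\lambda y}=r(z)y$ and $\widehat{\lambda^2y}=-r'(z)y$. So $A_+=0$ and $C=-B$, and \eqref{eq:JP} is a closed two-form. By \eqref{eq:dPi},
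$$d\big(\tfrac12(U_0,\Pi U_0)\big)(v)=(Av,\Pi U_0)+([Z,\Pi U_0],Jv).$$
Comparing with \eqref{eq:f}, we find $f=J\operatorname{grad}\varphi$ for
$$\varphi=(BS,S)+\tfrac12(U_0,\Pi U_0)+(a_{-1}-b_0+ca_0,S).$$
When $a$, $b$ and $c$ vanish, this function and $\vartheta=(AS,[S,dS])$ give $H=H_r$.
\end{proof}

The classical Landau--Lifshitz equation has no first-order term. This turns out to be a special feature of the sphere.

\begin{Corollary}
Let $\dim M>2$. The equation $S_t=[S,S_{xx}]+f(S)$ is integrable if and only if $f(S)=[b,S]$ for some $b\in\g$. In particular, the only integrable anisotropy potentials are the affine ones.
\end{Corollary}
\begin{proof}
If $P=0$, then \eqref{eq:closed} gives $[\xi\m^+,\xi\m^+]=0$, $[X_0,\w]=0$ and $[\xi S,\xi\mf z]=0$. As $\g\neq\mf{sl}(2,\CC)$, the proof of Proposition \ref{prop:gr} shows that the relations of $\n$ hold in $\w$ itself. In the integrable case we may therefore choose $\phi$ with $\phi(\xi y)=\lambda y$. Then $W=\n$ and $a=0$, so $A=B=C=0$, and \eqref{eq:f} reads $f=[b_0,S]$. The converse follows from the datum $(\n,0,b,0)$.
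\end{proof}

\section{Automorphic Lie algebras and multicomponent systems}\label{sec:alia}
In this section we describe the WE algebras of Theorem \ref{thm:main} in terms of automorphic Lie algebras, and then consider the $n$-component system. The bound on the genus below is due to Ostapenko and Abedin \cite{Ost,Abe}. The isomorphism with a current algebra is proved in \cite{LO} for $N=2$ and is noted in \cite{Kni} for all $N$. We include short proofs of both.

\begin{Theorem}\label{thm:alia}
The WE algebra $\mf P$ of an integrable equation \eqref{eq:LL} has a subalgebra of finite codimension in common with an automorphic Lie algebra. The curve $\mc C$ has genus $0$ or $1$. If the genus is $1$, then $\g=\mf{sl}(N,\CC)$, the equation is Hamiltonian, and
$$\mf P\cong\big(\mf{sl}(N,\CC)\otimes\CC[\wp,\wp']\big)\oplus\CC^2.$$
\end{Theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:main} and Proposition \ref{prop:curve}.

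For $u,v\in W$, the function $(u,v)$ is the trace of an operator preserving the finitely generated $R$-module $W$. So it is integral over $R$, and hence regular on $\mc C\setminus\{\infty\}$. By the residue theorem, $W$ is isotropic for $\operatorname{res}_{z=0}(u,v)\mu$ whenever $\mu$ is a holomorphic differential on $\mc C$. If the genus were at least $2$, there would be such a differential $\mu=(z^k+\cdots)\,dz$ with $k\geq1$. But then $\widehat{\lambda y}$ and $\widehat{\lambda^ky'}$ would pair to $(y,y')$, a contradiction.

Suppose the genus is $1$. Then $\mu$ does not vanish at $\infty$, and by (BD2) we may assume $W=W_r$. So the equation is Hamiltonian. If $r$ were rational or trigonometric, $R$ would lie in $\CC(z)$ or $\CC(e^{\kappa z})$, and $\mc C$ would be rational. Hence $r$ is elliptic.

By (BD3), $W_r$ lies in the automorphic Lie algebra $\mf A$ on $\CC/N\Lambda$ with group $\Gamma=\Lambda/N\Lambda$ and poles on $\Gamma$. They are equal, because $\mf A\cap L_0=\g^\Gamma=0$. As $\Gamma$ acts freely, $\mf A$ is the traceless part of the Azumaya algebra $(\operatorname{Mat}_N(\CC)\otimes\mc O)^\Gamma$ over $\CC[\wp,\wp']$. By Tsen's theorem, this is the endomorphism algebra of a projective module of rank $N$. The Picard group of the punctured torus is divisible, so after tensoring with a line bundle this module has trivial determinant and is free. Thus $W\cong\mf{sl}(N,\CC)\otimes\CC[\wp,\wp']$. Its $\CC[\wp,\wp']$-linear derivations are inner, so $a,b\in W\cap L_0=0$.
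\end{proof}

Conversely, a reduction group satisfying a rigidity condition always produces an equation.

\begin{Proposition}\label{prop:rigid}
Let a finite group $\Gamma$ act on $\g$, and faithfully on a compact Riemann surface $\Sigma$. Let $\gamma$ be the genus of $\Sigma/\Gamma$, and let $\Gamma_1,\dots,\Gamma_m$ be stabilisers of points above its $m$ branch points. Let $\mf A$ be the automorphic Lie algebra with poles on one free orbit, embedded in $L$ by expansion at a pole. Then $\mf A$ is factoring if and only if
$$\g^\Gamma=0\qquad\text{and}\qquad\sum_{i=1}^m\operatorname{codim}\g^{\Gamma_i}=(2-2\gamma)\dim\g.$$
In that case, $\mf A\oplus\CC^2$ is the WE algebra of an equation \eqref{eq:LL} on every Hermitian symmetric orbit of $\g$.
\end{Proposition}
\begin{proof}
The map $\mf A\to L/L_0$ has kernel $\g^\Gamma$ and cokernel $(\g\otimes H^1(\Sigma,\mc O_\Sigma))^\Gamma$. The $\Gamma$-module $\g$ is self-dual. By the Hodge decomposition, the cokernel therefore has half the dimension of $(\g\otimes H^1(\Sigma,\CC))^\Gamma$. Counting cells in a triangulation of $\Sigma/\Gamma$ gives
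$$2\dim\g^\Gamma-\dim(\g\otimes H^1(\Sigma,\CC))^\Gamma=(2-2\gamma)\dim\g-\sum_i\operatorname{codim}\g^{\Gamma_i}.$$
This proves the criterion. Now apply Theorem \ref{thm:main} to the datum $(\mf A,0,0,0)$.
\end{proof}

We finally turn to the $n$-component system of \cite{GS00}, which is of third order. Fix distinct $r_1,\dots,r_n\in\CC$, and let $\mc E\subset\CC^n$ be the curve on which $\varrho=\lambda_i^2+r_i$ is independent of $i$. Its genus is $1+(n-3)2^{n-2}$. By \cite[Theorems 3 and 4]{ILMT}, the WE algebra of the system is $\g(n)\oplus\CC^2$, where $\g(n)\subset(\mf{so}_{n,1})_\CC\otimes\CC[\mc E]$ is generated by
$$Q_i=(E_{i,n+1}+E_{n+1,i})\otimes\lambda_i,\qquad i=1,\dots,n.$$
Let $\Gamma=\{\pm1\}^n$ act on $\mc E$ by sign changes, and on $(\mf{so}_{n,1})_\CC$ by conjugation with $\operatorname{diag}(\epsilon_1,\dots,\epsilon_n,1)$. The next result answers the two questions on $\g(n)$ raised in \cite{LO}. The basis used in the proof is that of \cite{ILMT}.

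\begin{Proposition}
The algebra $\g(n)$ equals the automorphic Lie algebra $((\mf{so}_{n,1})_\CC\otimes\CC[\mc E])^\Gamma$. For $n\geq4$, it is not isomorphic to $\mf l\otimes R'$ for any finite-dimensional Lie algebra $\mf l$ and commutative unital algebra $R'$.
\end{Proposition}
\begin{proof}
The ring $\CC[\mc E]$ is free over $\CC[\varrho]$ on the square-free monomials in the $\lambda_i$, and these have distinct characters. So the invariants form a free $\CC[\varrho]$-module on the $Q_i$ and the $[Q_i,Q_j]=(E_{ij}-E_{ji})\otimes\lambda_i\lambda_j$ with $i<j$. Since $[Q_i,[Q_i,Q_j]]=(\varrho-r_i)Q_j$, the $Q_i$ generate all invariants.

The fibre over $\varrho\notin\{r_1,\dots,r_n\}$ is $\mf{so}(n+1,\CC)$, which is simple for $n\geq4$. The fibre over $r_i$ maps onto $\mf{so}(n,\CC)$. Let $\mf s$ be a simple factor of the latter. By Remark \ref{rem:centroid}, $\g(n)$ has infinitely many ideals with simple quotient, but only a finite, nonzero number with quotient $\mf s$. By the same remark, the ideals of $\mf l\otimes R'$ with a given finite-dimensional simple quotient correspond to pairs consisting of a character of $R'$ and an ideal of $\mf l$ with that quotient. The first property would force $R'$ to have infinitely many characters, and the second finitely many.
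\end{proof}

For $n\geq4$, this action of $\Gamma$ also satisfies Proposition \ref{prop:rigid}. The quotient is a sphere with $n+1$ branch points, each contributing codimension $n$. Moving the poles to a free orbit therefore gives integrable equations \eqref{eq:LL} on quadrics, with Lax pairs on curves of arbitrarily large genus.

\section{Conclusion and outlook}
For the equations \eqref{eq:LL}, the Wahlquist--Estabrook method is a complete test for the existence of a spectral parameter (Theorem \ref{thm:main}). When the test is passed, the WE algebra recovers the decomposition of the loop algebra from which the equation is built, and it is an automorphic Lie algebra up to finite codimension (Theorem \ref{thm:alia}). In the Hamiltonian case the classification is that of Belavin and Drinfeld (Theorem \ref{thm:ham}). In general it is a correspondence with factoring subalgebras, of which no explicit list is known.

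Our notion of integrability is based on ZCRs without explicit dependence on $x$ and $t$. We have not shown that the existence of higher symmetries implies the conditions of Theorem \ref{thm:main}, and it would be interesting to decide this. Another natural problem is to extend Lemma \ref{lem:vanish} to twisted current algebras. This should bring third-order systems such as that of \cite{GS00}, with arbitrary lower-order terms, within reach of the same method.

\end{document}
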